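\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\wB}{\widetilde B}
\newcommand{\wdd}{\tilde d}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Characters and quantum generalized cluster algebras]
{Characters of $SL_r$ and positivity for quantum generalized cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

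\begin{abstract}
In this paper, we study positivity for quantum cluster algebras with polynomial exchange relations, for an arbitrary quiver and arbitrary degrees $r_1,\dots,r_n$. We read the coefficients of the exchange polynomials as the fundamental characters of $G=\prod SL_{r_k}$. We prove that all Laurent coefficients and all structure constants of the quantum theta basis are characters of representations of $G$. Unlike their classical limits, they need not be positive in the exchange coefficients. For cluster monomials we construct the representations over $\ZZ$ and prove that they are tilting in every characteristic. Consequently, quantum Laurent positivity holds for every quiver when the exchange polynomials are those attached in hyperbolic geometry to holes and to orbifold points whose orders are powers of one prime.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we ask how much of the positivity of quantum $\lambda$-lengths survives when the surface is replaced by an arbitrary quiver. Chekhov and Mazzocco \cite{ChM} attached a quantum cluster algebra to every Riemann surface with bordered cusps. In it, each hole without cusps and each orbifold point contributes an exchange polynomial $1+\omega y+y^2$. Here $\omega\ge2$ for a hole, and $\omega=2\cos(\pi/r)$ for an orbifold point of order $r$. They proved that every quantum $\lambda$-length is a Laurent polynomial with nonnegative coefficients. Their proof multiplies $2\times2$ matrices along an arc, so it needs the surface.

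Consider now any quiver without loops and $2$-cycles, and attach to its $k$th vertex a polynomial $P_k(y)=\sum_{s=0}^{r_k}h_{k,s}y^s$ with $h_{k,0}=h_{k,r_k}=1$. Let $V_k$ be the standard representation of the $k$th factor of
$$G=SL_{r_1}\times\dots\times SL_{r_n}.$$
We identify $h_{k,s}$ with the character of $\bigwedge^sV_k$, so that $\ZZ[h]$ becomes the character ring of $G$. For a hole, this says that $\omega$ is the trace of the monodromy. Our results are as follows.

\vskip10pt
\noindent{\bf Theorem.} For every quiver, all degrees $r_k$, and every quantization as in Subsection~\ref{ss:seeds}, the following hold.
\begin{enumerate}
\item Every Laurent coefficient of a quantum theta function, and every structure constant of the quantum theta basis, is a Laurent polynomial in $q^{1/2}$ whose coefficients are characters of representations of $G$.
\item When a quantum cluster monomial is expanded in any seed, each coefficient is the character of a representation of $G$ over $\ZZ$ which is tilting over every algebraically closed field.
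\item Fix a prime $\ell$. Suppose that each $P_k$ is $1+y$, or $1+\omega_ky+y^2$ with $\omega_k\ge2$ or $\omega_k=2\cos(\pi/\ell^{a_k})$, $a_k\ge1$. Then every quantum cluster variable has coefficients in $\RR_{\ge0}[q^{\pm1/2}]$ in every seed.
\end{enumerate}
The characters in (1) need not have nonnegative coefficients as polynomials in the $h_{k,s}$. For $P_1=1+y^2+y^5$ and $P_2=1+y$, a quantum theta function has the Laurent coefficient $q-1+q^{-1}$.
\vskip10pt

We do not prove that quantum cluster variables are positive in the $h_{k,s}$ themselves. Taking $P_k=1+y^{r_k}$, that statement would contain open cases of the positivity conjecture for the skew-symmetrizable quantum cluster algebras of \cite{BZ}. It asks that each coefficient be the character of a sum of tensor products of exterior powers. Part (2) proves this up to taking direct summands.

We now recall the earlier results. Polynomial exchange relations were introduced by Chekhov and Shapiro \cite{ChSh}, and their classical positivity conjecture was proved by Burcroff, Lee and Mou \cite{BLM}. The theorem of \cite{BLM} covers all theta functions, so our example shows that its literal quantization is false. Quantum versions of these algebras appear in \cite{ChM,Nak,BCDX1}, and their Laurent property is proved in \cite{BCDX2}. Positivity is known for the surfaces of \cite{ChM}, whose algebras were recently identified with skein algebras \cite{HW}, and for cluster variables in rank two \cite{Rup}.

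When all $r_k=1$, quantum positivity is due to Davison \cite{Dav} for cluster monomials, and to Davison and Mandel \cite{DMa} for theta functions. If one splits each $P_k$ into linear factors, as Mou did classically \cite{Mou}, then \cite{DMa} gives characters of the maximal torus of $G$. This covers holes, but says nothing about orbifold points, where the roots of $P_k$ are not real. The coefficient $q-1+q^{-1}$ first appeared in \cite{LLRZ}, for $1+y^2$ and $1+y^3$. For recent work on the skew-symmetrizable conjecture, see \cite{Tang}.

The proof of (1) is an equivariant form of the method of \cite{DMa}, and rests on the integrality theorem of Davison and Meinhardt \cite{DMe}. The proof of (2) uses neither scattering diagrams nor Hodge theory, and for $r_k=1$ it is a short proof of Davison's positivity theorem. It takes place in a single seed. We build a module from creation and annihilation operators, and we recognise its character from its Newton polytope. The module is a version of those obtained from shuffle algebras \cite{KS} and residue pairings by Negu\c t \cite{Neg}. Such modules are related to potentials and quiver Grassmannians in \cite{Neg,VV}. The recognition lemma is close to Cao's theorem that Newton polytopes separate cluster monomials \cite{Cao}.

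The sections are arranged as follows. Section~\ref{s:facts} fixes notation and proves two lemmas on mutation. Section~\ref{s:theta} contains part (1) and the example. Parts (2) and (3) are proved in Sections~\ref{s:integral} and~\ref{s:orb}, which do not use Section~\ref{s:theta}.

\section{Important facts on quantum seeds and scattering diagrams}\label{s:facts}

\subsection{Seeds and mutations}\label{ss:seeds}

Put $v=q^{1/2}$ and $[x]_+=\max(x,0)$, the latter applied to vectors entrywise. Fix integers $m\ge n$, degrees $r_1,\dots,r_n\ge1$, and a commutative ring $R$. A \emph{seed} over $R$ consists of the following data:
\begin{itemize}
\item an $m\times n$ integer matrix $\wB=(b_{ik})$, with columns $b_k$;
\item an integral skew-symmetric form $\Lambda$ on $\ZZ^m$ such that $\Lambda(b_k,p)=p_k$ for all $p\in\ZZ^m$ and $k\le n$;
\item polynomials $P_k=\sum_{s=0}^{r_k} h_{k,s}y^s\in R[y]$ with $h_{k,0}=h_{k,r_k}=1$.
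\end{itemize}
The $b_k$ are then linearly independent, and the matrix $b_{kj}=\Lambda(b_k,b_j)$, $j,k\le n$, is skew-symmetric. It encodes the quiver. In the convention of \cite{BCDX1}, the exchange matrix has columns $r_kb_k$ and symmetrizer $\operatorname{diag}(r_k)$. A rational $\Lambda$ only requires adjoining a root of $v$.

The quantum torus $\cT$ has the $R[v^{\pm1}]$-basis $X^p$, $p\in\ZZ^m$, with $X^pX^{p'}=v^{\Lambda(p,p')}X^{p+p'}$. To mutate at $k$, put $\varphi(p)=p-2p_ke_k+r_kp_k[-b_k]_+$. The new seed has
\begin{gather*}
\Lambda'(p,p')=\Lambda(\varphi p,\varphi p'),\qquad P_k'(y)=y^{r_k}P_k(1/y),\qquad b_k'=-b_k,\\
P_j'=P_j,\qquad b_j'=\varphi(b_j)+r_k[b_{kj}]_+b_k\qquad(j\ne k).
\end{gather*}
Its variables are the $X^{e_i}$, $i\neq k$, together with
\begin{equation}\label{exchange}
X'^{e_k}=\sum_{s=0}^{r_k}h_{k,s}X^{\varphi(e_k)+sb_k}.
\end{equation}
A \emph{cluster monomial} is a monomial $X^p$ of some seed with $p_1,\dots,p_n\ge0$. Unless stated otherwise, $R=\ZZ[h]$ with independent coefficients $h_{k,s}$. Every other case is a specialization of this one.

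\subsection{Divisibility and Newton polytopes}

We shall need rings $R$ with zero divisors, so we describe mutation without fractions. Let $y_k$ be the linear operator $X^p\mapsto X^{p+b_k}$, let $Y_k=X^{b_k}$, and put
$$\Pi_{k,N}=\prod_{j=1}^NP_k(v^{N+1-2j}y_k),\qquad W_k=\prod_{j\ge0}P_k(v^{2j+1}Y_k).$$
The polynomial $\Pi_{k,N}$ has constant and leading coefficients $1$. The element $W_k$ is a power series in $Y_k$ over $R((v))$. From $Y_kX^p=v^{2p_k}X^pY_k$ we obtain
\begin{equation}\label{conj}
W_kX^pW_k^{-1}=\Pi_{k,N}^{\pm1}X^p\qquad\text{if }p_k=\mp N,\ N\ge0.
\end{equation}

\begin{definition}
For $f\in\cT$, let $f_N$ be the sum of its terms with $p_k=N$. We call $f$ \emph{$k$-divisible} if $f_{-N}\in\Pi_{k,N}\cT$ for all $N>0$. We call it \emph{divisible} if it is $k$-divisible for all $k\le n$.
\end{definition}

By (\ref{conj}), $f$ is $k$-divisible exactly when $W_k^{-1}fW_k\in\cT$. Hence the $k$-divisible elements form a subring. Regard $\varphi$ as an isomorphism $\cT'\to\cT$. For a $k$-divisible $f$, define $f'\in\cT'$ by $f=W_k\varphi(f')W_k^{-1}$, that is,
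\begin{equation}\label{mut}
f_{-N}=\Pi_{k,N}\,\varphi(f'_N),\qquad \varphi(f'_{-N})=\Pi_{k,N}\,f_N\qquad(N\ge0).
\end{equation}
This rule is multiplicative and gives (\ref{exchange}) on generators, so $f'$ is the expansion of $f$ in the new seed. It commutes with change of the ring $R$. It is symmetric in the two seeds, because the map $\varphi'$ of the new seed is $p\mapsto\varphi(p)+r_kp_kb_k$.

The next lemma is the invariance of upper bounds (cf.\ \cite{BZ,BCDX2}), over an arbitrary ring.

\begin{lemma}\label{lm:upper}
If $f$ is divisible, then so is $f'$. Hence a divisible element has an expansion in every seed. In particular, every cluster monomial has one.
\end{lemma}

\begin{proof}
The element $f'$ is $k$-divisible by (\ref{mut}). For $j\ne k$, we show that $f$ is $j$-divisible if and only if $f'$ is. By symmetry we may assume $b_{jk}\ge0$. Then $\varphi$ preserves the $j$th coordinate and $\varphi(b_j')=b_j$. So we have to compare the $j$-divisibility of $f$ and of $\varphi(f')$ in $\cT$.

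Let $b_{jk}=0$. The components of $f$ and $\varphi(f')$ with given $(p_j,p_k)$ differ by a factor $\Pi_{k,N}$. The module $\cT$ is free over $R[v^{\pm1},y_j^{\pm1},y_k^{\pm1}]$. Hence $\Pi_{k,N}$ acts injectively on each $\cT/\Pi_{j,N'}\cT$, which proves the claim.

Let $b_{jk}>0$. Extend scalars to $R((v))$ and complete $\cT$ in the direction $p_j\to+\infty$. The termwise $j$-divisible series form a subring. It contains $W_k^{\pm1}$, whose terms all have $p_j\ge0$. So it contains $f$ if and only if it contains $\varphi(f')$. By the division algorithm, the extension of scalars does not affect divisibility by $\Pi_{j,N}$.
\end{proof}

\begin{lemma}\label{lm:newton}
Let $u$ be a cluster monomial over $\ZZ[h]$, expanded in some seed, and let $\rho:\ZZ[h]\to R$ be a ring homomorphism. Let $f$ be a divisible element of the corresponding torus over $R$. Suppose that the exponents of $f$ lie in the Newton polytope of $u$, and that $f$ has coefficient $1$ at some vertex of its own Newton polytope. Then $f=\rho(u)$.
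\end{lemma}

\begin{proof}
Let $\lambda:\ZZ^m\to\RR$ be additive and injective. Call the term with the largest value of $\lambda$ the leading term. Under mutation at $k$, put $\lambda'=\lambda\circ\varphi$ if $\lambda(b_k)<0$, and $\lambda'=\lambda\circ\varphi'$ if $\lambda(b_k)>0$. Since $\lambda'(b_k)=\lambda(b_k)$, the map $\lambda\mapsto\lambda'$ is a bijection on injective functionals.

The extreme coefficients of $\Pi_{k,N}$ are $1$. So (\ref{mut}) shows that the $\lambda$-leading term of $f$ and the $\lambda'$-leading term of $f'$ have the same coefficient and the same value. The same holds for $u$.

Move to the seed where $u=X^a$. There, every exponent $p$ of $f$ satisfies $\lambda(p)\le\lambda(a)$ for every injective $\lambda$. Using $\lambda$ and $-\lambda$, we get $p=a$. Thus $f=cX^a$, and $c=1$ because leading coefficients are preserved.
\end{proof}

\subsection{Scattering diagrams and theta functions}

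For $d\in\NN^n$ and $x\in\RR^m$, put
$$|d|=\sum d_k,\qquad\langle d,x\rangle=\sum d_kx_k,\qquad Y^d=X^{\wB d},\qquad\{d,d'\}=\langle d,\wB d'\rangle.$$
Then $Y^dY^{d'}=v^{\{d,d'\}}Y^{d+d'}$. A \emph{wall} is a closed convex cone of codimension one in a hyperplane $d^\perp\subset\RR^m$, with $d$ primitive, carrying a power series $\gamma$ in $Y^d$ with constant term $1$. Crossing it from the side $\langle d,x\rangle<0$ acts by $f\mapsto\gamma f\gamma^{-1}$.

We use the following facts from \cite{GHKK} and \cite[Sections 2, 3]{DMa}. They apply to our initial walls after splitting each $P_k$ into linear factors with central coefficients.
\begin{itemize}
\item Up to equivalence, there is a unique consistent diagram consisting of the walls $(e_k^\perp,W_k)$ and of further walls, none of which contains its own vector $\wB d$. Consistent means that the composite of the crossings along any loop is trivial.
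\item A \emph{broken line} for $p$ comes from infinity carrying $X^p$. It travels in the direction $-p'$ while it carries $cX^{p'}$. At a wall, its monomial is replaced by one term of its image. The expansion of the \emph{theta function} $\vartheta_p$ at a generic point is the sum of the final monomials of the broken lines ending there. A point with $x_1,\dots,x_n>0$ gives the Laurent expansion in the seed.
\item The $\vartheta_p$ form a topological basis of the completed torus. The coefficient of $\vartheta_p$ in $\vartheta_{p_1}\vartheta_{p_2}$ is the coefficient of $X^p$ in the product of the two expansions at a generic point close to $p$.
\end{itemize}

\section{Theta functions and characters}\label{s:theta}

Let $V=V_0\oplus V_1$ be a finite-dimensional graded representation of $G(\CC)$, split into an even and an odd part. Its character is a sum of monomials $t$, each a weight times a power of $v$. Put
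$$\mathbb E(V,Y)=\prod_{j\ge0}\frac{\prod_{t\in V_1}(1+tv^{2j+1}Y)}{\prod_{t\in V_0}(1-tv^{2j+1}Y)}.$$
This is the character of the free supercommutative algebra on $V\otimes\CC[z]$, where $z^j$ has degree $2j+1$. For example, $W_k=\mathbb E(V_k,Y_k)$ with $V_k$ odd. We call a series in $Y^d$ \emph{effective} if it has the form $\prod_{i\ge1}\mathbb E(V^{(i)},Y^{id})$.

\begin{theorem}\label{th:theta}
Modulo any given order, the series carried by the diagram at a generic point of $d^\perp$ is effective. The coefficients of the theta functions at every generic point, and their structure constants, are characters of graded representations of $G$.
\end{theorem}

We first treat a single joint. Consider the nonzero vectors of $\NN^n$ in a plane on which $\{\cdot,\cdot\}$ is nondegenerate. Order their rays by $d\prec d'$ if $\{d,d'\}>0$.

\begin{lemma}\label{lm:joint}
Given representations $V_d$ as above, write
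$$\prod_{\text{\rm decreasing}}\mathbb E(V_d,Y^d)=\prod_{\text{\rm increasing}}\gamma_\sigma,$$
where $\gamma_\sigma$ is supported on the ray $\sigma$. Then every $\gamma_\sigma$ is effective.
\end{lemma}

\begin{proof}
Let $S$ be a finite set whose elements $a$ are labelled by vectors $d_a$, and put $d(S)=\sum d_a$. Let $Q_S$ be the acyclic quiver on $S$ with $[\{d_a,d_b\}]_+$ arrows $a\to b$. Let $c(B,B')$ be the number of arrows from a subset $B$ to a subset $B'$. The stack of representations of $Q_S$ of dimension $(1,\dots,1)$ has cohomology $H[S]=\CC[z_a:a\in S]$.

For graded spaces $A[S]$ which are functorial under label-preserving bijections, define
$$|A|=\sum_{S/\cong}v^{|S|-c(S,S)}\operatorname{ch}\Bigl(\bigl(A[S]\otimes{\textstyle\bigotimes_{a\in S}}V_{d_a}\bigr)^{\operatorname{Aut}S}\Bigr)Y^{d(S)}.$$
Here $\operatorname{Aut}S$ permutes the factors $V_{d_a}$ with the Koszul sign rule. Then $|H|$ is the left-hand side of the identity in the lemma.

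Choose a slope function of $d(S)$ which decreases along $\prec$. The Harder--Narasimhan strata correspond to decompositions $S=S_1\sqcup\dots\sqcup S_l$ with $d(S_1)\prec\dots\prec d(S_l)$, and have codimension $\sum_{i<j}c(S_i,S_j)$. This stratification is equivariantly perfect, and $\operatorname{Aut}S$ permutes its strata. Moreover,
$$2\sum_{i<j}c(S_i,S_j)-c(S,S)=\sum_{i<j}\{d(S_i),d(S_j)\}-\sum_ic(S_i,S_i).$$
Hence $\gamma_\sigma=|H_\sigma|$, where $H_\sigma[S]$ is the cohomology of the semistable stack if $d(S)\in\sigma$, and is zero otherwise.

The Euler form of $Q_S$ is symmetric on dimension vectors of equal slope. So the integrality and PBW theorems \cite[Theorems A and C, Section 6]{DMe} apply, with zero potential. In dimension $(1,\dots,1)$ they say the following. The perverse filtration on $H_\sigma$ is compatible with the Hall product. In $\operatorname{gr}H_\sigma$, classes on disjoint sets $B,B'$ commute up to the sign $(-1)^{c(B,B')}$. Multiplication gives an isomorphism
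$$\bigoplus_{\text{partitions of }S}\ \bigotimes_{\text{blocks }B}\bigl(I[B]\otimes\CC[u]\bigr)\ \cong\ \operatorname{gr}H_\sigma[S].$$
Here all $d(B)$ lie in $\sigma$, and $u$ acts by $\sum_{a\in B}z_a$. The space $I[B]$ is the intersection cohomology of the coarse moduli space if stable representations exist, and is zero otherwise.

The filtration, the product, the class $u$ and the subspaces $I[B]$ are canonical, so they are compatible with relabelling. Tensor with the spaces $V_{d_a}$ and take invariants. We obtain a $G$-algebra with character $\gamma_\sigma$. It is generated by the spaces $V'_d\otimes\CC[u]$, where
$$V'_d=\bigoplus_{B/\cong,\ d(B)=d}\bigl(I[B]\otimes{\textstyle\bigotimes_{a\in B}}V_{d_a}\bigr)^{\operatorname{Aut}B},$$
with suitably shifted gradings. The only relations are $xx'=\pm x'x$. The sign is $(-1)^{c(B,B')}$ times the Koszul sign, so it depends only on the labels and on the numbers of odd factors. Declare a generator odd if it anticommutes with itself. This splitting of $V'_d$ is $G$-invariant, and ordered monomials in the generators give $\gamma_\sigma=\prod_{d\in\sigma}\mathbb E(V'_d,Y^d)$.
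\end{proof}

\begin{proof}[Proof of Theorem \ref{th:theta}]
Work modulo the monomials $Y^d$ with $|d|>K$, and use induction on $K$. Finitely many hyperplanes remain. By consistency, the series on $d^\perp$ is locally constant away from the other hyperplanes.

Let $x\in d^\perp$ be generic, and follow the ray $x+\tau\wB d$, $\tau\ge0$, which lies in $d^\perp$. For $\tau\gg0$ the series is $W_k$ or $1$. It changes only at finitely many points. Each is a generic point of some $d^\perp\cap d'^\perp$ with $\{d,d'\}\ne0$. The hyperplanes through such a point correspond to the vectors $d''$ in a plane, and consistency reads
\begin{equation}\label{joint}
\prod_{\text{decreasing}}\gamma_\sigma^{\rm in}=\prod_{\text{increasing}}\gamma_\sigma^{\rm out}.
\end{equation}
Here $\gamma^{\rm in}$ is carried by the half of $d''^\perp$ in the direction $\wB d''$, and $\gamma^{\rm out}$ by the other half.

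By induction on $K$, the series $\gamma^{\rm in}_\sigma$ with $d\notin\sigma$ are effective up to terms of order $K$. Such terms are central, and affect only their own ray in (\ref{joint}). By Lemma~\ref{lm:joint}, if $\gamma^{\rm in}$ is effective on the ray of $d$, then so is $\gamma^{\rm out}$. Descending from $\tau\gg0$ to $\tau=0$ proves the first assertion.

A broken line carrying $X^p$ crosses $d^\perp$ from the side containing $p$. As in (\ref{conj}), the factor $\mathbb E(V,Y^d)$ then sends $X^p$ to $\sum_sc_sX^{p+s\wB d}$. Here $c_s$ is the character of the $s$th supersymmetric power of a sum of $|\langle d,p\rangle|$ shifted copies of $V$. So the coefficient of every broken line is a character, and the second assertion follows.
\end{proof}

\begin{example}\label{ex:neg}
Take $m=n=2$, $b_{12}=1$, $P_1=1+y^2+y^5$ and $P_2=1+y$, so that $\wB d=(d_2,-d_1)$. Put $z_s=1/(v^{-s}-v^s)$ and $[s]=z_1/z_s$, and write $\qb sj$ for the symmetric Gaussian binomial coefficient.

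The coefficients of $Y_1^2$, $Y_1^5$, $Y_1^7$ in $W_1$ are $z_2$, $z_5$, $z_2z_5-z_7$. By (\ref{conj}), $W_2Y_1^sW_2^{-1}=\sum_j\qb sjY^{(s,j)}$. By (\ref{joint}), $W_2W_1W_2^{-1}$ is the increasing product of the outgoing series other than $W_2$. Let $w$ be the coefficient of $Y^{(7,3)}$ on its wall. The only way to write $7$ as a sum of $2$'s and $5$'s is $2+5$, so
$$(z_2z_5-z_7)\qb73=w+z_2z_5\sum_{i+j=3}v^{|5i-2j|}\qb2i\qb5j.$$
Without the absolute values, the last sum is $\qb73$. The values of $5i-2j$ are $-6,1,8$. Therefore
$$w=z_2z_5\qb53(v^{-6}-v^6)-z_7\qb73=z_1\Bigl(\frac{[6][4]}{[2]^2}-\frac{[6][5]}{[2][3]}\Bigr)=z_1(v^2-1+v^{-2}).$$

Consider the coefficient of $X^{(-1,2)}$ in the Laurent expansion of $\vartheta_{(-4,9)}$. The bends of a contributing broken line add up to $d=(7,3)$. All its exponents lie in the open second quadrant, so the line stays in the upper half-plane. Bending preserves the determinant of position and exponent, so the line moves clockwise about the origin, starting from the direction $(-4,9)$. Every wall with $d\le(7,3)$ that it meets thus has $d_1/d_2\ge7/3$. Hence it bends exactly once, on the wall $(7,3)$.

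There is exactly one such line, and $\langle(7,3),(-4,9)\rangle=-1$. The coefficient is
$$w\,(v^{-1}-v)=q-1+q^{-1}.$$
The same calculation applies to the reciprocal polynomial $P_1=1+y^2+y^5+y^8+y^{11}+y^{13}$.
\end{example}

\section{Integral representations attached to cluster monomials}\label{s:integral}

From now on, $G$ is a group scheme over $\ZZ$ and $V_k=\ZZ^{r_k}$. Let $\mathcal G$ be the ring generated by the isomorphism classes of representations of $G$ which are free of finite rank over $\ZZ$, with direct sum and tensor product as operations. Only split exact sequences give relations. Define
$$\rho:\ZZ[h]\to\mathcal G,\qquad\rho(h_{k,s})=\bigl[{\textstyle\bigwedge^s}V_k\bigr].$$
A graded representation $L=\bigoplus L^i$ has the class $[L]=\sum v^i[L^i]\in\mathcal G[v^{\pm1}]$.

\begin{theorem}\label{th:integral}
Let $u$ be a cluster monomial, expanded in an arbitrary seed. There are a vector $g\in\ZZ^m$ and graded representations $L_d$ of $G$, free of finite rank over $\ZZ$, such that
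\begin{equation}\label{char}
\rho(u)=\sum_{d\in\NN^n}[L_d]\,X^{g+\wB d}.
\end{equation}
\end{theorem}

We construct the $L_d$, and then check the two hypotheses of Lemma~\ref{lm:newton} for the right-hand side of (\ref{char}).

\subsection{Creation and annihilation operators}\label{ss:L}

Fix $g\in\ZZ^m$. Put $\mathcal P_d=\bigotimes_j\bigwedge^{d_j}(V_j[z])$, so that $\mathcal P_0=\ZZ\cdot1$. Let $z_{j,1},\dots,z_{j,d_j}$ be the variables of the $j$th factor. Polynomials symmetric in each of these groups of variables act on $\mathcal P_d$, and they commute with $G$. We call them \emph{symmetric operators}. Put $\chi_j(z)=\prod_c(z-z_{j,c})$, and let $\Res$ denote the coefficient of $z^{-1}$ in an expansion at $z=\infty$.

For $a\in V_k[z]$ and $a^*\in V_k^*[z]$, define two operators on $\bigoplus_d\mathcal P_d$. The operator $E_k(a)$ is exterior multiplication in the $k$th factor by
$$a(z)\prod_j\chi_j(z)^{[b_{kj}]_+}.$$
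The operator $F_k(a^*)$ is contraction in the $k$th factor with the functional
$$a'\longmapsto\Res\ \langle a^*(z),a'(z)\rangle\,z^{g_k}\prod_j\chi_j(z)^{-[b_{jk}]_+}.$$
Since $b_{kk}=0$, the coefficients of the $\chi_j$ which occur act on the other factors. Hence $E_k(a)^2=F_k(a^*)^2=0$, and
\begin{equation}\label{cliff}
E_k(a)F_k(a^*)+F_k(a^*)E_k(a)=\Res\ \langle a^*,a\rangle\,z^{g_k}\prod_j\chi_j(z)^{b_{kj}}.
\end{equation}

We need two more relations. First, $F_k(a^*)E_j(a)=\pm E_j(a)F_k(a^*)$ for $j\ne k$. Indeed, if $w$ is the new variable and $z$ the removed one, the two sides differ by the factor $\bigl((w-z)/(z-w)\bigr)^{[b_{jk}]_+}$. Second, expand a symmetric operator $\sigma$ in one variable $z$ of the $k$th group, as $\sum_sz^s\sigma_s$. Then
$$\sigma E_k(a)=\sum_sE_k(z^sa)\sigma_s,\qquad F_k(a^*)\sigma=\sum_s\sigma_sF_k(z^sa^*).$$

Let $\mathcal A_d\subset\mathcal P_d$ be spanned by the words in the operators $E$ applied to $1$. Let $\mathcal N_d\subset\mathcal A_d$ consist of the elements killed by all words of length $|d|$ in the operators $F$. By the second relation, both $\mathcal A$ and $\mathcal N$ are stable under symmetric operators. Moving an $F$ to the right shows that $F\mathcal A\subset\mathcal A$. Moving an $E$ to the left shows that $E\mathcal N\subset\mathcal N$. So all these operators act on
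$$L=\bigoplus_dL_d,\qquad L_d=\mathcal A_d/\mathcal N_d.$$

We have $L_0=\ZZ$. Each $L_d$ is a torsion-free representation of $G$. It is finitely generated, because the operators $F$ lower the polynomial degree on $\mathcal P_d$ by a bounded amount. Give an element of $L_d$ of polynomial degree $i$ the degree
$$2i-\sum_{j,k}[b_{jk}]_+d_jd_k+\sum_k(g_k+1)d_k.$$
Put $p=g+\wB d$. For $a\in V_kz^s$ and $a^*\in V_k^*z^s$, both $E_k(a)$ and $F_k(a^*)$ then have degree $2s+1+p_k$ on $L_d$.

\begin{proposition}\label{pr:div}
If $L$ has finite rank, then the right-hand side of (\ref{char}) is divisible over $\mathcal G$.
\end{proposition}

\begin{proof}
Fix $k$ and all $d_j$ with $j\ne k$, and let $L'$ be the sum of the $L_d$ over all $d_k$. The number $p_k$ is constant on $L'$. Suppose that $p_k=-N<0$, and put $U=V_k\otimes\langle1,z,\dots,z^{N-1}\rangle$.

The factor after $\langle a^*,a\rangle$ in (\ref{cliff}) is $\psi=z^{-N}(1+O(z^{-1}))$. Its coefficients commute with $G$, $E_k$ and $F_k$. The matrix $(\Res z^{s+s'}\psi)_{0\le s,s'<N}$ is antitriangular with ones on the antidiagonal, so it is invertible. Taking combinations of the $F_k$, we obtain an equivariant homogeneous family of operators $\widetilde F(a^*)$, $a^*\in U^*$, such that
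$$\widetilde F(a^*)^2=0,\qquad E_k(a)\widetilde F(a^*)+\widetilde F(a^*)E_k(a)=a^*(a)\qquad(a\in U).$$
These are the relations of the algebra $\operatorname{End}(\bigwedge U)$. Hence $L'\cong\bigwedge U\otimes L''$ as graded representations of $G$, where $L''$ is the common kernel of the $\widetilde F(a^*)$.

The space $U$ is a sum of $N$ copies of $V_k$, in degrees $1-N,3-N,\dots,N-1$. So the class of $\bigwedge U$, with $y_k$ recording the exterior degree, is $\rho(\Pi_{k,N})$.
\end{proof}

\subsection{The unfolded quiver}\label{ss:unfold}

Let $Q$ be the quiver with vertices $\alpha=(k,a)$, $1\le a\le r_k$, and with $[b_{jk}]_+$ arrows from each $(j,c)$ to each $(k,a)$. A dimension vector $\wdd$ of $Q$ \emph{lies over} $d\in\NN^n$ if $d_k=\sum_a\wdd_{k,a}$.

We use the theorem of Derksen, Weyman and Zelevinsky \cite[Theorem 5.1]{DWZ}, dualized so that it counts quotients. There is a potential $\Phi$ on $Q$ over $\CC$ with the following property. Every classical cluster monomial of $Q$ corresponds to a finite-dimensional nilpotent module $M$ over the completed Jacobian algebra. Its $F$-polynomial is $F_M=\sum\chi(\operatorname{Gr}^{\wdd}M)\,y^{\wdd}$, where $\operatorname{Gr}^{\wdd}M$ is the variety of quotients of dimension $\wdd$. Its $g$-vector is
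\begin{equation}\label{gvec}
\tilde g_\alpha=\dim\operatorname{Ext}^1(M,S_\alpha)-\dim\operatorname{Hom}(M,S_\alpha)+\nu_\alpha,
\end{equation}
where $S_\alpha$ is the simple module at $\alpha$ and $\nu_\alpha\ge0$ is the dimension of the decoration. In the notation of \cite{DWZ}, the two spaces in (\ref{gvec}) are $\ker\gamma/\operatorname{im}\beta$ and $\ker\beta$ for the dual module.

\begin{lemma}\label{lm:unfold}
Let $u$ be as in Theorem~\ref{th:integral}. There are such a module $M$ and a vector $g\in\ZZ^m$ with $\tilde g_{k,a}=g_k$ and with the following property. If $M$ has a quotient whose dimension vector lies over $d$, then $g+\wB d$ lies in the Newton polytope of $u$.
\end{lemma}

\begin{proof}
Take mutable variables $x_{k,a}$, and frozen variables $t_{k,a}$ and $x_i$, $i>n$. Put $x_k=\prod_ax_{k,a}$ and $T_k=\prod_at_{k,a}$. Consider the ordinary classical seed with $\hat y_{k,a}=t_{k,a}x^{b_k}$, whose quiver is $Q$. Replace each mutation at $k$ by the mutations at all the vertices $(k,a)$. These commute, since no arrows join these vertices.

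By induction, every seed reached in this way is invariant under the group $\prod\mathfrak S_{r_k}$ permuting the indices $a$. Its variables $\hat y_{k,a}$ equal $t_{k,a}^{\pm1}x^{b_k}$, for the mutated $\wB$ and $x$, times a monomial in the $T_j$. Now put all $T_j=1$. The product of the $r_k$ exchange relations becomes (\ref{exchange}) at $v=1$, with $P_k=\prod_a(1+t_{k,a}^{\pm1}y)$.

So $u|_{v=1}$ is the specialization of an invariant cluster monomial of $Q$. The latter equals $F_M(\hat y)$ times a Laurent monomial. This Laurent monomial is invariant too, because the $\hat y_{k,a}$ are multiplicatively independent and $F_M(0)=1$. Thus
$$u|_{v=1}=x^g\sum_{\wdd}\chi(\operatorname{Gr}^{\wdd}M)\,t^{\wdd}x^{\wB d},\qquad \tilde g_{k,a}=g_k.$$
Distinct $\wdd$ give distinct monomials here, even though $T_j=1$.

Let $\wdd$ be a vertex of the convex hull of the dimension vectors of quotients of $M$. If $K$ and $K'$ are kernels of two quotients of this dimension, then $\wdd$ is the midpoint of the dimension vectors of $M/(K\cap K')$ and $M/(K+K')$. Hence $K=K'$, as in \cite{Fei}. So $\operatorname{Gr}^{\wdd}M$ is a point, and $g+\wB d$ is an exponent of $u$. The lemma follows by convexity.
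\end{proof}

\subsection{A vanishing theorem}

Let $L$ be the module of Subsection~\ref{ss:L} for the vector $g$ of Lemma~\ref{lm:unfold}. The standard bases of the $V_k$ refine its grading by $d$ to a grading by $\wdd$.

\begin{proposition}\label{pr:vanish}
If $M$ has no quotient of dimension $\wdd$, then $L_{\wdd}=0$.
\end{proposition}

\begin{proof}
Put $D=\sum\wdd_\alpha$. We have to show that a word in the $F$'s, applied to a word in the $E$'s applied to $1$, is zero when both words have content $\wdd$. We express this integer as an intersection number.

\emph{The moduli space.} Only nilpotent modules of dimension at most $D+\dim M+1$ will occur. So we may kill all sufficiently long paths, and assume that $\Phi$ is a finite sum. Take a minimal projective presentation of $M$, and add $\nu_\alpha$ zero relations at each $\alpha$. By (\ref{gvec}), we obtain a presentation with $w_\alpha$ generators and $w'_\alpha$ relations at $\alpha$, where $w'_\alpha-w_\alpha=\tilde g_\alpha$. Lift the relations to the path algebra.

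Let $\cM$ be the moduli space of representations $U$ of $Q$ of dimension $\wdd$, together with $w_\alpha$ vectors in each $U_\alpha$ which jointly generate $U$. No relations are imposed. It is a free quotient of an open subset of a vector space, and is smooth and quasi-projective \cite{ER}. The relations of $M$ define a section $\varsigma$ of the bundle $\mathcal E=\bigoplus U_\alpha^{\oplus w'_\alpha}$.

For a sequence $\boldsymbol\alpha=(\alpha_1,\dots,\alpha_D)$ of content $\wdd$, let $\cM_{\boldsymbol\alpha}$ parametrize the points of $\cM$ with a chain of quotients
$$U=U^D\twoheadrightarrow U^{D-1}\twoheadrightarrow\dots\twoheadrightarrow U^0=0,\qquad\ker(U^i\to U^{i-1})\cong S_{\alpha_i}.$$
Let $z_i$ be the first Chern class of the $i$th kernel, and let $\pi_{\boldsymbol\alpha}:\cM_{\boldsymbol\alpha}\to\cM$ be the projection. Given $U^{i-1}$, the choice of $U^i$ is the choice of a one-dimensional quotient of the vector bundle
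\begin{equation}\label{kernel}
\ker\Bigl(\CC^{w_{\alpha_i}}\oplus\bigoplus_{\beta\to\alpha_i}U^{i-1}_\beta\twoheadrightarrow U^{i-1}_{\alpha_i}\Bigr).
\end{equation}
So $\cM_{\boldsymbol\alpha}$ is a tower of projective bundles, possibly empty.

\emph{The pairing.} Identify $\mathcal P_{\wdd}$ with the polynomials which are alternating in the $\wdd_\alpha$ variables of each vertex $\alpha$. Every such polynomial is $\xi=\Delta\xi^\circ$, where $\Delta$ is the product of the Vandermonde determinants. The symmetric polynomial $\xi^\circ$, evaluated at the Chern roots of the $U_\alpha$, is a cohomology class on $\cM$. Let $E_{\alpha,s}$ and $F_{\alpha,s}$ be the operators attached to $z^s$ times the basis vector $\alpha$ and its dual. Let $a(\alpha,\beta)$ be the number of arrows $\alpha\to\beta$.

The element $\xi=E_{\beta_D,s'_D}\cdots E_{\beta_1,s'_1}1$ is, up to sign, the antisymmetrization of
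$$\prod_iz_i^{s'_i}\prod_{j<i}(z_i-z_j)^{a(\beta_i,\beta_j)}.$$
In the bundle of complete flags in the $U_\alpha$, the variety $\cM_{\boldsymbol\beta}$ is cut out transversally by the components of the arrows from the $i$th line to the $j$th, $j<i$. The second product is the corresponding Euler class, up to sign. Push-forward along the flag bundle is antisymmetrization followed by division by $\pm\Delta$. Hence, as in \cite{KS},
$$\xi^\circ=\pm\pi_{\boldsymbol\beta*}(z^{s'}).$$

Next, $F_{\alpha_1,s_1}\cdots F_{\alpha_D,s_D}\xi$ is, up to sign, the iterated residue of
$$\xi^\circ\prod_iz_i^{s_i+w'_{\alpha_i}}\cdot\prod_i\frac{\prod_{j<i,\ \alpha_j=\alpha_i}(z_i-z_j)}{z_i^{w_{\alpha_i}}\prod_{j<i}(z_i-z_j)^{a(\alpha_j,\alpha_i)}},$$
taken first in $z_D$ and last in $z_1$. The $i$th fraction is $1/\prod_\kappa(z_i-\kappa)$, where $\kappa$ runs over the Chern roots of (\ref{kernel}). So the $i$th residue is the push-forward along the $i$th projective bundle. Also, $\prod z_i^{w'_{\alpha_i}}$ is the Euler class $e(\mathcal E)$. Altogether,
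\begin{equation}\label{pairing}
F_{\alpha_1,s_1}\cdots F_{\alpha_D,s_D}E_{\beta_D,s'_D}\cdots E_{\beta_1,s'_1}1
=\pm\int_{\cM_{\boldsymbol\alpha}}z^s\,\pi_{\boldsymbol\alpha}^*\bigl(e(\mathcal E)\,\pi_{\boldsymbol\beta*}z^{s'}\bigr).
\end{equation}

\emph{The potential.} Let $\mathcal X$ be the total space of $\mathcal E^*$, with zero section $\iota$. Since $\iota^*\iota_*=\pm e(\mathcal E)$, it suffices to prove that $(\iota\pi_{\boldsymbol\alpha})^*(\iota\pi_{\boldsymbol\beta})_*=0$. Consider the regular function
$$\Psi(U,\eta)=\operatorname{tr}_U\Phi+\langle\eta,\varsigma(U)\rangle$$
on $\mathcal X$. The points of the images of $\pi_{\boldsymbol\alpha}$ and $\pi_{\boldsymbol\beta}$ are nilpotent representations, so $\Psi$ vanishes on the images of $\iota\pi_{\boldsymbol\alpha}$ and $\iota\pi_{\boldsymbol\beta}$.

Suppose that $d\Psi$ vanishes at such a point $(U,0)$. The derivative along the fibre gives $\varsigma(U)=0$. The derivative along $\cM$ gives the Jacobian relations for $U$. Then $U$ is a quotient of $M$ of dimension $\wdd$, contrary to the hypothesis.

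We may therefore remove the critical locus of $\Psi$ from $\mathcal X$. Both maps then factor through the inclusion $\jmath$ of the smooth hypersurface $\{\Psi=0\}$. Its normal bundle is trivial, so $\jmath^*\jmath_*=0$, and (\ref{pairing}) vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:integral}]
Let $f$ be the right-hand side of (\ref{char}). By Proposition~\ref{pr:vanish} and Lemma~\ref{lm:unfold}, $f$ is a finite sum whose exponents lie in the Newton polytope of $u$. By Proposition~\ref{pr:div}, $f$ is divisible. The exponent $g$ is a vertex of its Newton polytope, with coefficient $[L_0]=1$. Lemma~\ref{lm:newton} gives $f=\rho(u)$.
\end{proof}

\section{Tilting modules, holes and orbifold points}\label{s:orb}

Over an algebraically closed field, the tilting modules of $G$ are the direct summands of sums of tensor products of the $\bigwedge^sV_k$; see \cite{Don}.

\begin{corollary}\label{cor:tilting}
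Let $c\in\ZZ[h]$ be the coefficient of $v^iX^{g+\wB d}$ in $u$. For every algebraically closed field $\Bbbk$, the module $L_d^i\otimes\Bbbk$ is tilting and has character $c$.
\end{corollary}

\begin{proof}
Write $c=c^+-c^-$, where $c^\pm$ have nonnegative coefficients. Let $C^\pm$ be the corresponding sums of tensor products of exterior powers over $\Bbbk$. Theorem~\ref{th:integral} and the Krull--Schmidt theorem give $(L_d^i\otimes\Bbbk)\oplus C^-\cong C^+$.
\end{proof}

Thus one polynomial $c$ is a tilting character in all characteristics at once, and we may choose the characteristic to suit the exchange polynomials.

\begin{theorem}[Laurent positivity]\label{th:orb}
Fix a prime $\ell$. Consider a seed over $\RR$ in which every $P_k$ is a product of factors
$$1+ty\qquad\text{and}\qquad1+2\cos(\pi/\ell^a)\,ty+t^2y^2,$$
where $t>0$ and $a\ge1$ may vary from factor to factor. Then every quantum cluster monomial has coefficients in $\RR_{\ge0}[v^{\pm1}]$ in every seed.
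\end{theorem}

\begin{proof}
The hypothesis is preserved by mutation, so it suffices to treat the given seed. We must evaluate the polynomial $c$ of Corollary~\ref{cor:tilting} at a diagonal element of $G(\CC)$. This element has a block $(t)$ for each linear factor, and a block $\operatorname{diag}(t\zeta,t\zeta^{-1})$ with $\zeta=e^{\pi\sqrt{-1}/\ell^a}$ for each quadratic factor.

Take $\Bbbk$ of characteristic $\ell$. The module $L_d^i\otimes\Bbbk$ is a summand of $C^+$. Restrict it to the subgroup of block diagonal matrices, and split it into weight spaces for the blockwise scalars. Each weight space is a summand of a sum of tensor products of standard representations of the $SL_2$ blocks. It is therefore a sum of outer tensor products of indecomposable tilting $SL_2$-modules. The scalars contribute positive factors. So it remains to show that $\tau_j(\zeta)\ge0$, where $\tau_j(x)$ is the character of the indecomposable tilting module of highest weight $j$.

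This fact underlies the construction in \cite{BEO}, and we include the argument. Put $[j]_x=(x^j-x^{-j})/(x-x^{-1})$. By \cite{Don},
\begin{align*}
\tau_j(x)&=[j+1]_x &&(0\le j\le\ell-1),\\
\tau_{\ell-1+j}(x)&=[\ell]_x\,(x^j+x^{-j})&&(1\le j\le\ell-1),\\
\tau_{\ell-1+j+\ell j'}(x)&=\tau_{\ell-1+j}(x)\,\tau_{j'}(x^\ell)&&(0\le j\le\ell-1,\ j'\ge0).
\end{align*}
We have $[j]_\zeta\ge0$ for $1\le j\le\ell$. If $a=1$, then $[\ell]_\zeta=0$, so $\tau_j(\zeta)=0$ for all $j\ge\ell-1$. If $a\ge2$, then $\zeta^j+\zeta^{-j}>0$ for $j<\ell$, and $\tau_{j'}(\zeta^\ell)\ge0$ by induction on $a$.
\end{proof}

The polynomial of a hole of perimeter $P$ is $(1+e^{P/2}y)(1+e^{-P/2}y)$. So Theorem~\ref{th:orb} contains part (3) of the Theorem in the Introduction.

\section{Conclusion}

We have shown that, for every quiver, the coefficients of the quantum theta basis are characters of $\prod SL_{r_k}$, and that those of cluster monomials are tilting characters in every characteristic. Holes, and orbifold points whose orders are powers of one prime, can therefore be placed at the vertices of any quiver without losing quantum Laurent positivity.

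Our method does not remove the restriction to one prime. For $G=SL_2\times SL_2$, the character $\omega_2^3-2\omega_2+\omega_1^2\omega_2$ is tilting in every characteristic. Yet it equals $-1$ at $(\omega_1,\omega_2)=(0,1)$, which corresponds to orbifold points of orders $2$ and $3$. To go further one has to exclude such characters. By Example~\ref{ex:neg}, a proof of positivity in the $h_{k,s}$ for all degrees must use a property of cluster monomials that general theta functions lack. Lemma~\ref{lm:newton} is one candidate.

\end{document}
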